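\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gt}{\tilde{\mathfrak g}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\sH}{\mathsf H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\GF}{\mathcal C_{(\mathfrak g,\mathfrak f)}}
\newcommand{\Fin}{\mathcal{F}in}
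\newcommand{\Aff}{\mathcal{AFF}}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\FG}{\mathcal{FG}}
\newcommand{\ka}{\kappa}
\newcommand{\kl}{\mathbin{\dot\otimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Finiteness of the Kazhdan--Lusztig tensor product]
{The exact range of finiteness of the Kazhdan--Lusztig tensor product at noncritical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yakimov proved an affine version of Kostant's theorem: at shifted level $\ka\notin\mathbb R_{\ge0}$, Kazhdan--Lusztig tensoring preserves the finite length modules over an affine Kac--Moody algebra that are built from admissible $(\g,\mathfrak f)$ modules. We remove the admissibility hypothesis and find all simple Lie algebras $\g$ and all $\ka\neq0$ for which the theorem is true. It holds if $\ka$ is not a positive rational number, if $\g$ has type $A_1$, $A_2$ or $G_2$, or if $\ka=1/q$, where $q$ must be even in type $C_n$, $n\ge4$. In all other cases it fails, already for two irreducible modules with finite dimensional lowest eigenspaces.
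\end{abstract}
\maketitle

\section{Introduction}

Fix a simple Lie algebra $\g$ over $\CC$, with dual Coxeter number $h^\vee$ and with the invariant form for which long roots have square length $2$. Write $\gt=\g[t,t^{-1}]\oplus\CC K$ for its affinization, and put $\gt_\pm=t^{\pm1}\g[t^{\pm1}]$. Our $\gt$ modules have central charge $\ka-h^\vee$, and \emph{we always assume $\ka\ne0$}. For such a module $V$, let $V(N)$ be the space of vectors killed by all products of $N$ elements of $\g t$. Following \cite{KL}, we call $V$ \emph{strictly smooth} if it is the union of the $V(N)$.

\begin{definition}
A full category $\cC$ of finite length $\g$ modules is \emph{stable} if it is closed under finite direct sums, subquotients, and tensor products with finite dimensional modules. As in \cite{Y1}, the category $\Aff(\cC)_\ka$ consists of the finitely generated strictly smooth modules $V$ with all $V(N)$ in $\cC$. We write $\FL(\cC)_\ka$ for its subcategory of modules of finite length.
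\end{definition}

These two categories coincide when $\ka\notin\QQ_{>0}$; see Proposition \ref{cats}.

\begin{example}
(1) The category $\Fin$ of finite dimensional modules is stable. For $\ka\notin\QQ_{>0}$, the category $\FL(\Fin)_\ka$ is the category $\cO_\ka$ of \cite{KL}.

(2) If $\mathfrak f$ is reductive in $\g$, the category $\GF$ of finite length admissible $(\g,\mathfrak f)$ modules is stable by Kostant's theorem \cite{Ko}. It contains $\Fin$. The Bernstein--Gelfand--Gelfand category $\cO$ is also stable.

(3) The largest stable category consists of all $M$ such that $E\otimes M$ has finite length for every $E\in\Fin$. It contains, for instance, the irreducible Whittaker modules. It need not contain all irreducible modules \cite{St}.
\end{example}

Kazhdan and Lusztig defined a tensor product $\kl$ of strictly smooth modules. Yakimov \cite[Theorem 1.6]{Y1} proved that it maps $\FL(\Fin)_\ka\times\FL(\GF)_\ka$ to $\FL(\GF)_\ka$ when $\ka\notin\mathbb R_{\ge0}$. Our main result extends this to all stable categories and gives the exact range of noncritical levels.

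\begin{theorem}\label{main}
Consider the following conditions.
\begin{itemize}
\item[(a)] $\ka\notin\QQ_{>0}$.
\item[(b)] $\g$ has type $A_1$, $A_2$ or $G_2$.
\item[(c)] $\ka=1/q$ for a positive integer $q$, which is even if $\g$ has type $C_n$, $n\ge4$.
\end{itemize}

(1) If one of them holds, then for every stable category $\cC$
\[
\kl\colon\FL(\Fin)_\ka\times\FL(\cC)_\ka\to\FL(\cC)_\ka,
\]
and the same is true with the factors in the other order.

(2) If none of them holds, then there are irreducible $U,V\in\FL(\Fin)_\ka$ such that $U\kl V$ has infinite length.
\end{theorem}

Thus, for any one $\mathfrak f$, the finiteness theorem for $\GF$ is true if and only if (a), (b) or (c) holds.

A weaker statement survives at every noncritical level. Let $V^\xi$ denote the generalized eigenspaces of the Sugawara operator $L_0$ on a smooth module $V$. Call $V$ \emph{bounded} if $V=\bigoplus V^\xi$ and the eigenvalues lie in finitely many sets $\xi_j+\ZZ_{\ge0}$. Let $\FG(\cC)_\ka$ consist of the finitely generated bounded modules with all $V^\xi$ in $\cC$, and put $U\boxtimes V=\bigoplus_\xi(U\kl V)^\xi$.

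\begin{theorem}\label{fg}
For every $\ka\ne0$ and every stable $\cC$, the product $\boxtimes$ is a right exact bifunctor $\FG(\Fin)_\ka\times\FG(\cC)_\ka\to\FG(\cC)_\ka$.
\end{theorem}

Case (a) of Theorem \ref{main} follows quickly from this. The other two cases do not, because Verma modules at positive rational level can have infinite length. Along the way we obtain the following criterion, which was expected in \cite[Section 1]{Y1} to fail for $\GF$.

\begin{proposition}\label{V1}
Let $\ka\notin\QQ_{>0}$. A strictly smooth module $V$ has finite length as soon as $V(1)$ belongs to a stable category.
\end{proposition}

For $\cC=\Fin$, case (a) is due to Kazhdan and Lusztig. The category $\cO$ at negative level was treated by Finkelberg (see \cite{Y1}), and \cite{Y2} gives a second proof for Harish-Chandra modules. Also for $\cC=\Fin$, Theorem \ref{fg} is a form of the theorem of Nahm and Miyamoto on $C_1$-cofinite modules \cite{Na,Mi}, whose idea we follow. At positive rational level, McRae and Yang \cite{MY} studied the case $\g=\mathfrak{sl}_2$, $\cC=\Fin$ in detail, and Creutzig and Yang \cite{CY} constructed tensor categories for simple affine vertex algebras under a finite length hypothesis. The phenomenon behind part (2) was discovered by Lusztig \cite{L2}, who showed that the $W$-graph of type $\tilde B_2$ is not locally finite. See also the discussion of tensor ideals in rank two in \cite{CEO}.

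Our proof at positive rational level has three steps. First we use Bezrukavnikov's equivalences to decide when certain Kazhdan--Lusztig coefficients are locally finite. Next we prove finiteness for highest weight modules, by Arkhipov's twisting functors and an argument modeled on Vogan's \cite{V1}. Finally we pass to arbitrary $\cC$ with Harish-Chandra bimodules, borrowing ideas from the theory of primitive ideals \cite{BG,V2}. Exactness and rigidity of the tensor product are not used. We do not treat the critical level.

\section{Bounded modules}

Let $\Omega$ be the Casimir element and $\{x_a\}$ an orthonormal basis of $\g$. Then
\begin{equation}\label{sug}
L_0=\frac1{2\ka}\Big(\Omega+2\sum_{n>0}\sum_a(x_at^{-n})(x_at^n)\Big),
\qquad [L_0,xt^n]=-n\,xt^n.
\end{equation}
We write $\Ind(M)$ for the module induced from a $\g$ module $M$ on which $\gt_+$ acts by zero. If $M$ is irreducible, $\Irr(M)$ denotes its irreducible quotient. ``Almost all'' means all but finitely many.

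Call $\xi$ a \emph{lowest eigenvalue} of a bounded module $V$ if $V^\xi\ne0$ and $V^{\xi-n}=0$ for all integers $n>0$. Every nonzero subquotient of $V$ has one. So if the lowest eigenvalues of all subquotients lie in a set $\Xi$, then
\begin{equation}\label{len}
\operatorname{length}_{\gt}V\le\sum_{\xi\in\Xi}\operatorname{length}_\g V^\xi .
\end{equation}

\begin{lemma}\label{lattice}
Let $\ka\notin\QQ_{>0}$, and let $V$ be bounded with all $V^\xi$ of finite length. Suppose that there is a finite length $\g$ module $M$ such that every composition factor of every $V^\xi$ is a subquotient of some $\g^{\otimes n}\otimes M$. Then $V$ has finite length.
\end{lemma}

\begin{proof}
By \cite{Ko}, the infinitesimal characters in $V$ have parameters in finitely many cosets $\lambda_i+Q$ of the root lattice. By \eqref{sug}, a lowest eigenvalue $\xi_j+n$ of a subquotient, $n\in\ZZ_{\ge0}$, satisfies
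\[
|\lambda_i+\mu|^2-|\rho|^2=2\ka(\xi_j+n)
\]
for some $i$ and some $\mu\in Q$. Choose a $\QQ$-linear map $\phi\colon\CC\to\QQ$ with $\phi(1)=1$ and $\phi(\ka)<0$. Applying it gives
\[
|\mu|^2+2\phi\big((\lambda_i,\mu)\big)+c_{ij}=2\phi(\ka)n
\]
for constants $c_{ij}$. The left side is bounded below on $Q$. Hence $n$ is bounded, and \eqref{len} applies with a finite set $\Xi$.
\end{proof}

For a smooth module $V$, the spaces $V(N)$ are $L_0$-stable. Applying $N$ elements of $\g t$ gives an embedding of $\g$ modules
\begin{equation}\label{emb}
V(N+1)/V(N)\hookrightarrow\Hom_\CC(\g^{\otimes N},V(1)),
\end{equation}
which lowers $L_0$ by $N$. On $V(1)$ we have $L_0=\Omega/2\ka$, and $\Omega$ satisfies a polynomial equation on any $\g$ module of finite length.

\begin{proof}[Proof of Proposition \ref{V1}]
By \eqref{emb}, the module $V$ is bounded and satisfies the hypotheses of Lemma \ref{lattice} with $M=V(1)$.
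\end{proof}

\begin{proposition}\label{cats}
We have $\Aff(\cC)_\ka\subset\FG(\cC)_\ka$, and the two categories have the same objects of finite length. If $\ka\notin\QQ_{>0}$, both are equal to $\FL(\cC)_\ka$.
\end{proposition}

\begin{proof}
A module $V\in\Aff(\cC)_\ka$ equals $U(\gt_-)V(N)$ for some $N$. So it is bounded, and $V^\xi$ is a quotient of the finite sum $\bigoplus_n\g^{\otimes n}\otimes V(N)^{\xi-n}$.

Conversely, let $V\in\FG(\cC)_\ka$ have finite length. Each eigenvalue on $V(1)$ is the lowest eigenvalue of a composition factor. By \eqref{emb}, each $V(N)$ therefore lies in a finite sum of spaces $V^\xi$, and so belongs to $\cC$. The last assertion follows from Lemma \ref{lattice}.
\end{proof}

In particular $\FL(\cC)_\ka$ is closed under subquotients, and its irreducible objects are the modules $\Irr(M)$ with $M\in\cC$ irreducible.

\section{Finite generation of the Kazhdan--Lusztig tensor product}

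We recall the construction of \cite{KL}; see also \cite[Section 5]{Y1}. Fix three points $p_0,p_1,p_2$ of $\mathbb P^1$ with charts $\gamma_i$, and put $z=-1/\gamma_0$. Let $R$ be the ring of functions regular away from these points. A central extension $\Gamma$ of $\g\otimes R$ acts on $Z=U\otimes V$ through expansions at $p_1$ and $p_2$. Let $\fn\subset\Gamma$ be the subalgebra of $\g$-valued functions vanishing at $p_0$, and put
\[
\widehat Z=\varprojlim Z/\fn^NZ,\qquad F^N=\ker(\widehat Z\to Z/\fn^NZ).
\]
The element $xt^n$ acts on $\widehat Z$ as the limit of the operators $xf$, where $f\in R$ tends to $z^n$ formally at $p_0$. This makes $\widehat Z$ a $\gt$ module of central charge $\ka-h^\vee$, with $(xt^n)F^N\subset F^{N-n}$. By definition $U\kl V=\bigcup_N\widehat Z(N)$. The construction treats $p_1$ and $p_2$ symmetrically, so we need only consider one order of the factors.

\begin{proposition}\label{prod}
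Let $U\in\FG(\Fin)_\ka$, $V\in\FG(\cC)_\ka$ and $X=U\boxtimes V$.

(1) We have $X\in\FG(\cC)_\ka$ and $\widehat Z=\prod_\xi X^\xi$. For each $\xi$ and all large $N$, the space $X^\xi$ maps isomorphically onto $(Z/\fn^NZ)^\xi$.

(2) The module $U\kl V$ has finite length if and only if $X$ does, and then they are equal.

(3) If $U=\Ind(E)$ and $V=\Ind(E')$ with $E,E'\in\Fin$, then $X$ has the same character as $\Ind(E\otimes E')$.
\end{proposition}

\begin{proof}
(1) Choose $\g[t]$ submodules $U_0\in\Fin$ and $V_0\in\cC$ generating $U$ and $V$. Filter $Z$ by the total number of elements of $\gt_-$ applied to $U_0\otimes V_0$. On the associated graded space, an element of $\fn$ acts through its polar parts at $p_1$ and $p_2$. Taking polar parts identifies $\fn$ with $\gt_-\oplus\gt_-$ as a vector space. Hence the map
\begin{equation}\label{free}
U(\fn)\otimes U_0\otimes V_0\to Z
\end{equation}
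is onto, and it is bijective if $U$ and $V$ are induced from $U_0$ and $V_0$. In particular $M=\widehat Z/F^1$ lies in $\cC$.

Each element of $\fn$ agrees with an element of $\g t^{-1}$ up to an operator raising the filtration $F$ by two. So $F^N/F^{N+1}$ is a quotient of $(\g t^{-1})^{\otimes N}\otimes M$. Moreover $\widehat Z/F^N$ is a quotient of $\bigoplus_{k<N}\g^{\otimes k}\otimes U_0\otimes V_0$, and lies in $\cC$.

The $n$th term of \eqref{sug} maps $\widehat Z$ into $F^n$. So the series converges on $\widehat Z$ to an operator preserving every $F^N$. The commutation relation in \eqref{sug} still holds, since the error terms for the partial sums tend to zero for the same reason. On $M$ the operator is $\Omega/2\ka$, which satisfies a polynomial with a finite set of roots $\Sigma$. On $F^N/F^{N+1}$ it therefore satisfies a polynomial with roots in $\Sigma+N$. It follows that the spaces $(\widehat Z/F^N)^\xi$ stabilize as $N$ grows, and that $\widehat Z$ is the product of its generalized eigenspaces. Their direct sum is bounded, hence strictly smooth, so it is $X$.

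For $\xi\notin\Sigma$ we have $X^\xi\subset F^1=(\g t^{-1})\widehat Z+F^N$ for all $N$. Thus $X^\xi=(\g t^{-1})X^{\xi-1}$, and $\bigoplus_{\xi\in\Sigma}X^\xi$ generates $X$.

(2) We have $X\subset U\kl V$ and $\widehat Z(N)=\prod_\xi X(N)^\xi$. If $X$ has finite length, this product is finite, by the proof of Proposition \ref{cats}.

(3) The graded Lie algebra of the lower central series of $\fn$ is $\gt_-$. Since \eqref{free} is bijective, the Poincar\'e--Birkhoff--Witt theorem gives $\operatorname{gr}_F\widehat Z=U(\gt_-)\otimes E\otimes E'$, compatibly with $\g$ and $L_0$.
\end{proof}

The functors $Z/\fn^NZ$ are right exact, so Theorem \ref{fg} follows. Together with Proposition \ref{cats}, this also proves case (a) of Theorem \ref{main}(1).

Up to isomorphism, $\widehat Z$ does not depend on the charts. Indeed, a change of $\gamma_1$ or $\gamma_2$ is implemented on $U$ or $V$ by an operator $a^{L_0}e^{bL_1}$. A change of $\gamma_0$ is implemented on $\prod X^\xi$ by an operator $a^{L_0}e^{bL_{-1}}$. From now on we take $\gamma_1=z-1$ and $\gamma_2=z$.

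\section{Local finiteness in affine Weyl groups}\label{hecke}

Let $W$ be an irreducible affine Weyl group, and let $W_f$ be the standard parabolic subgroup fixing a special vertex. With this vertex as origin, the reflecting hyperplanes are given by $\langle\,\cdot\,,\gamma^\vee\rangle\in\ZZ$, where $\gamma$ runs over the roots of a simply connected simple group $\sH$.

Let $P_{x,y}$ be the Kazhdan--Lusztig polynomials and $\mu(x,y)=\mu(y,x)$ the edge multiplicities of the $W$-graph. Put
\[
C_y=\sum_xP_{x,y}(1)\,x\in\ZZ W,\qquad
n_{x,y}=\sum_{w\in W_f}(-1)^{\ell(w)}P_{wx,y}(1).
\]
The basis $C_y$ has nonnegative structure constants. Let $W^0$ be the set of elements $x$ that are shortest in $W_fx$. The image of $C_y$ in $\mathrm{sgn}\otimes_{W_f}\ZZ W$ is $\sum_{x\in W^0}n_{x,y}\,x$, and these coefficients are nonnegative.

Let $W_J$ be a finite standard parabolic subgroup, with longest element $w_J$. Let $Y_J$ be the set of elements $y$ that are longest in $yW_J$. Put $N_J=\ell(w_f)-\ell(w_J)$, where $w_f$ is the longest element of $W_f$. Call $(W,J)$ \emph{small} if $\sH$ has type $A_1$, $A_2$ or $G_2$, or if $N_J\le h^\vee(\sH)-1$.

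\begin{proposition}\label{lf}
(1) If $(W,J)$ is small, then for each $x\in W$ we have $\mu(x,y)=n_{x,y}=0$ for almost all $y\in Y_J$.

(2) Otherwise there is an $x\in W^0$ with $n_{x,y}\ne0$ for infinitely many $y\in Y_J$.
\end{proposition}

We first recall the geometric results needed for the proof. Let $\mathcal N\subset\fh=\operatorname{Lie}\sH$ be the nilpotent cone. Lusztig \cite{L1} constructed a bijection between the two-sided cells of $W$ and the orbits in $\mathcal N$. It is an isomorphism of ordered sets \cite[Theorem 4]{B1}. The orbit $O_J$ attached to $w_J$ has dimension $2N_J$, and the orbits attached to elements of $Y_J$ lie in $\overline{O_J}$. The minimal nonzero orbit $O_{\min}$ has dimension $2h^\vee(\sH)-2$.

Let $A$ be an $\sH$-equivariant $\CC[\mathcal N]$-algebra which is finite as a module. Let $\cM$ be an irreducible equivariant $A$ module on an orbit $O$. Its \emph{minimal extension} $\IC(O,\cM)$ is a coherent complex on $\overline O$. It is obtained by starting with $\cM$ in degree $0$ and applying $\tau_{<d}Rj_*$ across the orbits of codimension $2d$, for $d=1,2,\dots$. Up to shift, these are the irreducible perverse coherent modules for the middle perversity. For $A=\CC[\mathcal N]$, Serre duality permutes them up to shift \cite{ArB}.

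\begin{theorem}[Arkhipov, Bezrukavnikov, Mirkovi\'c]\label{bez}
There are algebras $A_{\rm w}$ and $A_{\rm c}$ as above, whose bounded derived categories of finitely generated equivariant modules are equivalent, respectively, to the Iwahori--Whittaker and the Schubert constructible derived categories of the affine flag variety of the dual group of $\sH$.

In both cases the irreducible perverse sheaves correspond bijectively to the irreducible perverse coherent modules. The module $\cF_y$ with label $y$ is a minimal extension from the orbit attached to $y$. The algebra $A_{\rm w}$ has finite global dimension, and it has an invariant idempotent $\epsilon$ with $\epsilon A_{\rm w}\epsilon=\CC[\mathcal N]$.
\end{theorem}

For $A_{\rm w}$, the noncommutative Springer resolution, see \cite{AB}, \cite[Theorem 4]{B1} and \cite[Section 6.2]{BM}. For $A_{\rm c}$ see \cite[Theorems 1, 54, 55]{B2} and \cite{BL}. These references use the extended affine Weyl group. It adds finitely many elements of length zero, which do not affect finiteness questions, and we suppress them.

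We also use the usual computation of stalks (see \cite{BY}). In the constructible category, $\dim\Ext^1(\cF_x,\cF_y)=\mu(x,y)$. The Whittaker category is generated by standard objects $\Delta_x$, $x\in W^0$, and $\dim\Ext^\bullet(\Delta_x,\cF_y)=n_{x,y}$.

Call an orbit $O$ \emph{tame for $A$} if, for each finite dimensional $\sH$ module $F$,
\[
\Hom_\sH\big(F,H^\bullet(\IC(O,\cM))\big)=0\quad\text{for almost all }\cM.
\]

\begin{lemma}\label{tame}
The orbits $0$ and $O_{\min}$ are tame for every $A$. In types $A_1$, $A_2$ and $G_2$, so are all orbits.
\end{lemma}

\begin{proof}
Let $e\in O$. Let $R$ be a Levi factor of the centralizer $\sH_e$, and $\fu$ the Lie algebra of its unipotent radical. We regard $\cM$ as an $\sH_e$-equivariant module over the finite dimensional fiber algebra $A_e$. It is a quotient of $A_e\otimes E$ for an irreducible $R$ module $E$. Hence a given irreducible $R$ module occurs in only finitely many $\cM$. The space
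\[
\Hom_\sH(F,H^\bullet(O,\cM))=H^\bullet(\sH_e,F^*\otimes\cM)
\]
is a subquotient of $(\Lambda\fu^*\otimes F^*\otimes\cM)^R$, so it vanishes for almost all $\cM$. This settles $0$ and $O_{\min}$, where each $H^i(\IC(O,\cM))$ is $H^i(O,\cM)$ or zero. If $R$ is finite, there are only finitely many $\cM$.

The only remaining orbit is the one of dimension $8$ in type $G_2$. Let $Y$ be the minimal orbit of $\mathfrak{so}_7$. The projection $\mathfrak{so}_7\to\fh$ makes $\overline Y$ the normalization of $\overline O$, and is bijective on it \cite{LS}. So $H^i(\IC(O,\cM))$ is zero or $H^i(Y,\widetilde\cM)$, where $\widetilde\cM$ is the reflexive extension of $\cM$ from $O$ to $Y$.

Let $\mathcal P$ be the rank two bundle on $Y$ whose fiber at a matrix is its image. Here $R$ is a long root $SL_2$, which has only three trivial summands in $\CC^7$. So it acts nontrivially on the isotropic plane $\mathcal P_e$. As $\sH_e$ is connected and simply connected, each of the finitely many irreducible $A_e$ modules $\cM_0$ can be made equivariant. Thus every $\widetilde\cM$ has the form $\widetilde\cM_0\otimes S^m\mathcal P$. Resolve $\widetilde\cM_0$ by sheaves $F_j\otimes\cO_Y$; only finitely many terms affect cohomology. It is then enough to show that $\Hom_\sH(F,H^\bullet(Y,S^m\mathcal P))=0$ for each $F$ and all large $m$.

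The variety $Y$ is a $\CC^*$-bundle over the Grassmannian of isotropic planes. By Bott's theorem, if $\lambda$ is a highest weight of $\mathfrak{so}_7$ in $H^\bullet(Y,S^m\mathcal P)$, then $\lambda+\rho$ is conjugate to $(k+m+\frac52,k+\frac32,\frac12)$ for some $k\in\ZZ$. So $\lambda_3=0$ and $\lambda_1\ge m/2-2$.

On the other hand, embed $F$ in a $\mathrm{Spin}_7$ module $F'$. An irreducible $\mathrm{Spin}_7$ module receiving a nonzero $G_2$ map from $F$ occurs in $F'\otimes\CC[\mathrm{Spin}_7/G_2]$. The highest weights of the second factor are $(\frac j2,\frac j2,\frac j2)$. So $\lambda_1-\lambda_3$ is bounded in terms of $F$, and therefore so is $m$.
\end{proof}

\begin{lemma}\label{wild}
Suppose that $\sH$ is not of type $A_1$, $A_2$ or $G_2$, and that $O$ covers $O_{\min}$ in the closure order. Then $O$ is not tame for $\CC[\mathcal N]$.
\end{lemma}

\begin{proof}
The orbit $O$ is $(2^2,1^{n-4})$ in $\mathfrak{sl}_n$ or $\mathfrak{sp}_n$, one of $(3,1^{n-3})$ and $(2^4,1^{n-8})$ in $\mathfrak{so}_n$, $\tilde A_1$ in $F_4$, or $2A_1$ in $E_n$. It contains $e=e'+e''$, where $(e',h',f')$ and $(e'',h'',f'')$ are the $\mathfrak{sl}_2$-triples of two orthogonal long roots. Let $R'$ be the centralizer of the first triple, $R''$ that of both triples, and $R$ that of their sum. Let $S=e'+\ker\operatorname{ad}f'$ be the Slodowy slice. By \cite{KP,FJLS},
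\[
S\cap\overline O=e'+\overline{O''},
\]
where $O''=R'e''$ is the minimal orbit of a simple factor of $R'$. Put $2d=\dim O''$. Let $\fu'$ and $\fu''$ be the Lie algebras of the unipotent radicals of $\sH_{e'}$ and $R'_{e''}$.

Since the root system is irreducible, some root is orthogonal to neither of our two roots. So $\fh$ contains $\CC^2\otimes\CC^2$ as a module over the two triples, and $\dim R>\dim R''$. The affine variety $R/R''$ has positive dimension. Hence $E^{R''}\ne0$ for infinitely many irreducible $R$ modules $E$. We assume that $O$ is tame and contradict this.

Regard $\mathcal G_E=\IC(O,E)$ as a complex on $\fh$. By Serre duality and local duality, a given irreducible $\sH$ module occurs in the local cohomology $H^\bullet_{\{0\}}(\mathcal G_E)$ for only finitely many $E$. The same is then true of $H^\bullet(\fh\setminus0,\mathcal G_E)$. An equivariant coherent sheaf $\mathcal K$ on $\fh$ has a finite resolution by summands of sheaves $F\otimes\cO_\fh$. Thus
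\[
H^\bullet(\fh\setminus0,\mathcal K\otimes^L\mathcal G_E)^\sH=0\quad\text{for almost all }E.
\]
Take for $\mathcal K$ an extension of an irreducible bundle on $O_{\min}$, and let $i^*$ denote the derived fiber at $e'$. For each irreducible $R'$ module $E'$ we obtain
\begin{equation}\label{van}
\Hom_{R'}\big(E',H^\bullet(\fu',i^*\mathcal G_E)\big)=0\quad\text{for almost all }E.
\end{equation}

Let $a\in\CC^*$ act on $\fh$ by $a^{-2}$. Make $\mathcal G_E$ equivariant for $\sH\times\CC^*$ by letting $(a^{h'+h''},a)$ act trivially on the fiber $E$ at $e$. The elements $(a^{h'},a)$ preserve $S$, fix $e'$ and commute with $R'$, and we use them to define gradings. The space $S^*$ of linear coordinates on $S$ has positive degrees, and $\fu'^*$ has negative degrees.

By transversality, $H^j(S,\mathcal G_E|_S)$ is $H^j(O'',E)$ for $j<d$ and zero otherwise. Also
\begin{equation}\label{slice}
\Hom_{R'}(E',H^j(O'',E))=\big(H^j(\fu'',E'^*)\otimes E\big)^{R''},
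\end{equation}
and the degree is the eigenvalue of $h''$ on the first factor. Let $\theta$ be the highest root of the simple factor containing $e''$. By Kostant's theorem on nilpotent cohomology, these eigenvalues are $\langle w(\lambda+\rho),\theta^\vee\rangle-d$, with $\lambda$ dominant and $\ell(w)=j$. There are $d-1$ disjoint pairs of positive roots with sum $\theta$, so $w^{-1}\theta<0$ forces $\ell(w)\ge d$. For $j<d$, all degrees therefore exceed $-d$.

Let $\chi_E$ be the graded Euler characteristic of $H^\bullet(S,\mathcal G_E|_S)$. It is a Laurent series in $v$ over the representation ring of $R'$, with no terms below $v^{-d}$. By \eqref{slice}, the multiplicity of the trivial module in its constant term is $\dim E^{R''}$, because $H^j(\fu'',\CC)$ has negative degrees for $j>0$.

The graded Euler characteristic of $H^\bullet(\fu',i^*\mathcal G_E)$ is $\chi_E\Pi$, where
\[
\Pi=\Big(\sum_j(-1)^j\Lambda^jS^*\Big)\Big(\sum_j(-1)^j\Lambda^j\fu'^*\Big).
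\]
The lowest term of $\Pi$ is $\pm\det\fu'^*$, so $\Pi$ is an invertible Laurent series. Write $\chi_E=\Pi^{-1}(\chi_E\Pi)$. By the uniform lower bound on degrees, $\dim E^{R''}$ is a finite linear combination, independent of $E$, of multiplicities in coefficients of $\chi_E\Pi$. By \eqref{van} it vanishes for almost all $E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lf}]
Note that $\Ext^i(F\otimes A,\cF)=\Hom_\sH(F,H^i(\cF))$.

(1) By Lemma \ref{tame}, all orbits in $\overline{O_J}$ are tame. The object $\Delta_x$ is represented by a finite complex of summands of modules $F\otimes A_{\rm w}$. This gives the claim for $n_{x,y}$. Over $A_{\rm c}$, represent $\cF_x$ by a bounded above complex of modules $F\otimes A_{\rm c}$. The $\cF_y$ have cohomology in a fixed range of degrees. So a fixed finite set of terms computes all the groups $\Ext^1(\cF_x,\cF_y)$, which gives the claim for $\mu(x,y)$.

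(2) Now $\overline{O_J}$ contains an orbit $O$ covering $O_{\min}$. Let $c$ be its cell. Every $\IC(O,E)$ is $\epsilon\cF_y$ for some $y\in c$, up to shift. By Lemma \ref{wild}, some $F\otimes A_{\rm w}$ has nonzero $\Ext^\bullet$ with infinitely many $\cF_y$, $y\in c$. The same is then true of some $\Delta_x$. So $n_{x,y}\ne0$ for infinitely many $y\in c$.

The element $C_y$ occurs in $C_yC_u$, where $u$ is the distinguished involution in the left cell of $y$, and there are finitely many such involutions \cite{L1}. We may therefore fix $u$. Since $c$ lies below the cell of $w_J$, the element $C_u$ occurs in some $C_aC_{w_J}C_b$. So $C_y$ occurs in $(C_yC_aC_{w_J})C_b$, and hence in $C_{y'}C_b$ for some $y'\in Y_J$. Infinitely many $y'$ arise in this way. By positivity, $x$ occurs in the image of $C_{y'}C_b$ in $\mathrm{sgn}\otimes_{W_f}\ZZ W$. Thus $n_{x',y'}\neq0$ for some $x'\in W^0$ with $\ell(x')\le\ell(x)+\ell(b)$. One such $x'$ serves for infinitely many $y'$.
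\end{proof}

\section{Highest weight modules at positive rational level}

From now on $\ka=p/q$, with $p$ and $q$ coprime positive integers. Fix a Cartan subalgebra $\ft$ of $\g$ and a positive system. We identify a real root $\beta=\alpha+n\delta$ with the affine function $\beta(\nu)=(\nu,\alpha)+n\ka$ on $\ft^*$, and put $\beta^\vee=2\beta/(\alpha,\alpha)$. The reflections in the zero sets of these functions generate the affine Weyl group $W_{\rm aff}$.

Let $\widehat\cO$ be the direct sum of the blocks of the affine category $\cO$ at our level. We normalize the degree operator to be minus the semisimple part of $L_0$. Let $M(\nu)$ and $L(\nu)$ be the Verma module and the irreducible module whose highest weight restricts to $\nu-\rho$ on $\ft$. As $\ka>0$, the module $L(\nu)$ has a projective cover $P(\nu)$, with a finite Verma flag \cite{RW}. We write $X^\vee$ for the contragredient dual of $X$.

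A real root $\beta$ is \emph{integral} for $\nu$ if $\beta^\vee(\nu)\in\ZZ$. The finite parts of the integral roots form a root system $\Phi$. The integral reflections generate a Coxeter group $W$, which is a product of irreducible affine Weyl groups, one for each component of $\Phi$. We use the notation of Section \ref{hecke} factor by factor. The orbit $W\nu$ contains a unique $\nu_0$ on which all positive integral roots are nonnegative, and the stabilizer of $\nu_0$ is a subgroup $W_J$. For each component of $\Phi$,
\begin{equation}\label{NJ}
N_J=\#\{\alpha>0\text{ in the component}:(\nu,\alpha)\notin\ka\ZZ\}.
\end{equation}

\begin{theorem}[Kashiwara--Tanisaki, Fiebig, Shan--Varagnolo--Vasserot]\label{KT}
The irreducible modules in the block of $\nu$ are the $L(y\nu_0)$, $y\in Y_J$. Moreover:

(1) $[M(x\nu_0):L(y\nu_0)]=P_{x,y}(1)$ for $x\in W$ and $y\in Y_J$;

(2) $\dim\Ext^1(L(x\nu_0),L(y\nu_0))=\mu(x,y)$ for $x,y\in Y_J$.
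\end{theorem}

Part (1) is the inverse form of \cite[Theorem 1.1]{KT}. For part (2), the block depends only on $(W,J)$ by \cite{Fi}, and for integral blocks the formula is part of the Koszul duality of \cite{SVV}.

\begin{lemma}\label{cases}
If (b) or (c) holds, then for every $\nu$ all factors of $(W,J)$ are small. Otherwise the pair attached to $\nu=\rho$ is not small.
\end{lemma}

\begin{proof}
Case (b) is clear, so we exclude its three types.

Let $p\ge2$ and $\nu=\rho$. Then \eqref{NJ} counts at least the positive coroots of height not divisible by $p$. The number of coroots of height $j$ is nonincreasing in $j$, and it drops from $j=1$ to $j=2$. So $N_J$ exceeds half the number of positive roots. In rank at least $4$, that half is at least the Coxeter number, which is at least $h^\vee(\sH)$. For $B_2,A_3,B_3,C_3$ we get $N_J\ge3,4,5,5$. In all cases $N_J\ge h^\vee(\sH)$.

Let $p=1$. If $\g$ is simply laced or $q$ is even, then $N_J=0$ for all $\nu$. Otherwise put $\nu'=q\nu$. Then $\Phi$ consists of the $\alpha$ with $\langle\nu',\alpha^\vee\rangle\in\ZZ$. For each component, $\sH$ has the dual root system, and $N_J$ counts the positive short roots with $\langle\nu',\alpha^\vee\rangle$ odd. Components without short roots are small, and so are those of types $A_1$ and $A_2$. A component $B_m$ has $N_J\le m=h^\vee(C_m)-1$, so it is small too. This settles $\g$ of type $B_n$.

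In a component $C_m$, write the coroots as $\pm e_i\pm e_j$ and $\pm e_i$. If $\nu'$ has $a$ odd coordinates, then $N_J=2a(m-a)$. This exceeds $h^\vee(B_m)-1=2m-2$ exactly when $2\le a\le m-2$. That happens for $\nu=\rho$ in type $C_n$, $n\ge4$, and never for $m\le3$.

A component $A_3$ of short roots in $C_3$ or $F_4$ has coroots $\pm e_i\pm e_j$, $i<j\le3$, in suitable coordinates. Since the $e_i$ are not integral, $\nu'_i\in\frac12+\ZZ$. Exactly one of $\nu'_i\pm\nu'_j$ is odd, so $N_J=3$ and the component is small.

It remains to treat the case where $\g$ has type $F_4$ and $\Phi$ contains all short roots. Up to the Weyl group we have $\nu'\in\ZZ^4$. If $a$ is odd, then $\Phi=C_4$, which is small by the above. If $a$ is even, then $\Phi=F_4$ and $N_J=2a(4-a)\le8=h^\vee(F_4)-1$.
\end{proof}

Let $\fp=\fl\oplus\fu$ be a proper standard parabolic subalgebra of $\gt$. Write $L_\fl(\nu)$ for the irreducible $\fl$ module with the same highest weight as $L(\nu)$, and $\Ind_\fp$ for parabolic induction. Call $\nu$ \emph{$\fp$-special} if
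\begin{itemize}
\item[(i)] $\beta(\nu)>0$ for every positive integral root $\beta$ of $\fl$, and
\item[(ii)] every integral root differs from an integral root of $\fl$ by a multiple of $\delta$.
\end{itemize}
By (ii), the integral Weyl group of $\fl$ can serve as $W_f$. By (i), the character of $L_\fl(\nu)$ is the alternating sum of Verma characters over $W_f$. Theorem \ref{KT} then gives
\begin{equation}\label{mult}
[\Ind_\fp L_\fl(x\nu_0):L(y\nu_0)]=n_{x,y}\qquad(x\nu_0\text{ $\fp$-special},\ y\in Y_J).
\end{equation}

Let $E$ be a finite dimensional $\fl$ module with integral weights, on which $K$ acts by zero. Multiplying by its character preserves the span of these alternating sums. So all composition factors of $E\otimes L_\fl(\nu)$ have $\fp$-special parameters. The same follows for the composition factors of $\Ind_\fp L_\fl(\nu)$.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take $\fp=\g[t]\oplus\CC K$, and let $E_\lambda\in\Fin$ be irreducible of highest weight $\lambda$. Apply Lemma \ref{cases} and Proposition \ref{lf}(2) to $\nu=\rho$, to obtain $x\in W^0$. The weight $x\nu_0$ is dominant. It is also regular, since otherwise $n_{x,y}$ would vanish on $Y_J$. So $\lambda=x\nu_0-\rho$ is a dominant element of $Q$, and $\Ind(E_\lambda)$ has infinite length by \eqref{mult}.

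Let $m$ be a large multiple of $6p$, and put $E=E_{(m-1)\rho}$. For $\nu=m\rho$ we have $N_J=0$. So $\Ind(E)$ has finite length, by \eqref{mult} and Proposition \ref{lf}(1). The module $E$ is self-dual, and for large $m$ the multiplicity of $E_\lambda$ in $E\otimes E$ is the dimension of the zero weight space of $E_\lambda$, which is positive. By Proposition \ref{prod}(3), $\Ind(E)\boxtimes\Ind(E)$ has infinite length. By right exactness, so does $U\boxtimes V$ for some composition factors $U,V$ of $\Ind(E)$.
\end{proof}

\section{Finiteness for highest weight modules}

In the last two sections we assume (b) or (c). Here we prove the following case of Theorem \ref{main}(1).

\begin{theorem}\label{hw}
For $E\in\Fin$ and $\nu\in\ft^*$, the module $\Ind(E)\boxtimes L(\nu)$ has finite length.
\end{theorem}

Let $E(1)$ be the evaluation module at $t=1$. Let $Y^\omega$ be the twist of $Y$ by the Chevalley involution of $\gt$, which reverses the central charge. Consider the relative homology groups
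\[
B^E_j(X,Y)=H_j\big(\g[t,t^{-1}],\ft;\,E(1)\otimes X\otimes Y^\omega\big).
\]
We allow $X$ and $Y$ to be unions of objects of $\widehat\cO$, so that they have resolutions by direct sums of modules $P(\nu)$. The letter $P$ always denotes one of the $P(\nu)$.

First let $E=\CC$. The operator $L_0$ is self-adjoint for any invariant pairing, so $B_0^\CC(X,Y)^*=\Hom(X,Y^\vee)$ for $Y\in\widehat\cO$. The higher groups vanish if $X$ and $Y$ have Verma flags. Resolving $X$, we get
\begin{equation}\label{triv}
\dim B_0^\CC(X,P(\nu))=[X:L(\nu)],\qquad B_j^\CC(X,P(\nu))=0\quad(j>0).
\end{equation}

Now let $U=\Ind(E)$ and let $V=L$ be an irreducible object of $\widehat\cO$. The map $E(1)\otimes L\to\widehat Z$ is $\gt$-linear. It is onto modulo $F^1$, so its image is dense. Hence a homomorphism $U\boxtimes L\to P(\nu)^\vee$ is determined by the invariant functional that it induces on $E(1)\otimes L\otimes P(\nu)^\omega$. Thus
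\begin{equation}\label{ineq}
[\Ind(E)\boxtimes L:L(\nu)]\le\dim B_0^E(L,P(\nu)).
\end{equation}

Fix $E$. Call $X$ \emph{good} if, for each $j$, we have $B_j^E(X,P)=0$ for almost all $P$. Direct summands of good modules are good. If two terms of a short exact sequence are good, so is the third. Multiplicities in $\widehat\cO$ are finite, so by \eqref{ineq} it suffices to show that every $L(\nu)$ is good.

\begin{lemma}\label{base}
If $\nu$ is $\fp$-special, then $L(\nu)$ is good.
\end{lemma}

\begin{proof}
Let $\fu_-$ be opposite to $\fu$, and put $P_0=P/\fu_-P$. This is projective in the category $\cO$ of $\fl$, because $\Hom_\fl(P_0,N^\vee)=\Hom(P,(\Ind_\fp N)^\vee)$ is exact in $N$. Since $P$ has a Verma flag, a homogeneous splitting of $P\to P_0$ gives $P\cong U(\fu_-)\otimes P_0$. Two applications of Shapiro's lemma yield
\[
B_j^E(\Ind_\fp N,P)=H_j(\fl/\CC K,\ft;\,E(1)\otimes N\otimes P_0^\omega)
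=B_j^\CC\big(\Ind_\fp(E(1)|_\fl\otimes N),P\big).
\]
Take $N=L_\fl(\nu)$. The induced module on the right has finite length, by \eqref{mult}, Lemma \ref{cases} and Proposition \ref{lf}(1). By \eqref{triv}, $\Ind_\fp L_\fl(\nu)$ is good.

The kernel of $\Ind_\fp L_\fl(\nu)\to L(\nu)$ also has finite length, and its composition factors have $\fp$-special parameters. The required vanishing of $B_j^E(L(\nu),P)$ now follows by induction on $j$, simultaneously for all $\fp$-special $\nu$.
\end{proof}

We reach the other weights by twisting functors \cite{Ark}; see \cite{Ara} for the affine case. Let $\beta$ be a simple root of $\gt$, with reflection $s$, subalgebra $\fa\cong\mathfrak{sl}_2$ and negative root vector $f$. Let $X_f$ be the Ore localization of $X$. Let $TX$ be the complex $X\to X_f$, in homological degrees $1$ and $0$, twisted by the inner automorphism representing $s$.

For $X\in\widehat\cO$, the homology of $TX$ lies in $\widehat\cO$. Its Euler characteristic is $s[X]$, where $W_{\rm aff}$ acts on characters by $w[M(\nu)]=[M(w\nu)]$. If $f$ is injective on $X$, we regard $TX$ as a module. On an irreducible module $f$ is either injective or locally nilpotent, so at most one homology group is nonzero.

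\begin{lemma}\label{twist}
For every $\nu$, the homology of $TL(\nu)$ has finite length. In particular, $W_{\rm aff}$ preserves the group of finite integer combinations of irreducible characters.
\end{lemma}

\begin{proof}
If $\beta$ is not integral, then $s$ identifies the positive integral roots of $\nu$ with those of $s\nu$. Theorem \ref{KT}(1) then gives $TL(\nu)=L(s\nu)$.

If $\beta$ is integral, then $s$ is a simple reflection of $W$. Write $\nu=x\nu_0$ with $x\in Y_J$. By Theorem \ref{KT}(1), the coefficient of $[L(y\nu_0)]$ in $s[L(x\nu_0)]$ is that of $C_x$ in $sC_y=C_sC_y-C_y$. For $y\ne x$ it is $\mu(x,y)$ if $sx<x$ and $sy>y$, and zero otherwise. Now apply Lemma \ref{cases} and Proposition \ref{lf}(1).
\end{proof}

\begin{lemma}\label{Tgood}
If $X\in\widehat\cO$ is good and $f$ is injective on $X$, then $TX$ is good.
\end{lemma}

\begin{proof}
The group $B_j^E(X,Y)$ is $\operatorname{Tor}_j(Y^\omega,E(1)\otimes X)$, computed in weight modules over the enveloping algebra at our level. Localization is tensor product with a bimodule that is flat on both sides, so it can be moved from one argument to the other. Since $E(1)$ is integrable, tensoring with it commutes with localization and with the twist. Hence
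\begin{equation}\label{adj}
B_j^E(TX,Y)\cong B_j^E(X,TY),
\end{equation}
with hyperhomology understood. The same holds with $\CC$ in place of $E$.

Fix $j$. Let $\mathcal S$ be the finite set of $\nu$ such that $B_i^E(X,P(\nu))\ne0$ for some $i\le j$. By \eqref{triv}, \eqref{adj} and Lemma \ref{twist}, for almost all $P$ the module $Y=TP$ satisfies
\begin{equation}\label{orth}
B_\bullet^\CC(L(\nu),Y)=0\qquad(\nu\in\mathcal S).
\end{equation}

Any $Y$ with this property is a quotient of a direct sum of modules $P(\nu)$ with $\nu\notin\mathcal S$. Indeed, its quotient by the sum of their images has all composition factors in $\mathcal S$. It therefore corresponds to a module over a finite dimensional algebra. If it were nonzero it would have a quotient $L(\nu)$ with $\nu\in\mathcal S$, contradicting \eqref{orth} in degree zero.

By \eqref{triv}, the kernel of such a presentation again satisfies \eqref{orth}. So $TP$ has a resolution by sums of modules $P(\nu)$ with $\nu\notin\mathcal S$. It follows that $B_j^E(TX,P)=B_j^E(X,TP)=0$.
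\end{proof}

For modules $N,X$ over a semisimple Lie algebra, let $\cL(N,X)$ be the bimodule of linear maps $N\to X$ that are finite under the adjoint action. If the action on $X$ extends to $\gt$, so does the left action on $\cL(N,X)$.

\begin{lemma}\label{step}
If $L(\nu)$ is good and $\beta^\vee(\nu)\notin\ZZ_{>0}$, then $L(s\nu)$ is good.
\end{lemma}

\begin{proof}
Put $L=L(\nu)$ and $L'=L(s\nu)$. If $\beta(\nu)=0$ there is nothing to prove. If $\beta$ is not integral, then $L'=TL$ is good by Lemma \ref{Tgood}. So let $\beta^\vee(\nu)\in\ZZ_{<0}$. Then $f$ is injective on $L$, and $L'$ is $\fa$-integrable.

On this block there is a natural map $\eta\colon H_0(TX)\to X$ with $\fa$-integrable cokernel. To construct it, let $N$ be the Verma module of $\fa$ with highest weight $0$, and let $N'\cong TN$ be its proper Verma submodule. By \cite{BG} we have $X=\cL(N,X)\otimes_{U(\fa)}N$. Localization and twisting pass through the first factor, since its adjoint action is integrable. So $H_0(TX)=\cL(N,X)\otimes_{U(\fa)}N'$. The inclusion $N'\subset N$, whose cokernel is trivial, gives $\eta$.

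In particular $\eta\colon TL\to L$ is onto. Its kernel $D$ is good by Lemma \ref{Tgood}. We show that $L'$ is a direct summand of $D$.

Write $\nu=x\nu_0$ with $x\in Y_J$. Then $sx<x$, $sx\in Y_J$ and $\mu(x,sx)=1$. So $[D:L']=1$ by the proof of Lemma \ref{twist}. By Theorem \ref{KT}(2) there is a nonsplit sequence
\[
0\to L\to X\to L'\to0.
\]
The element $f$ is injective on $X$, so the homology sequence embeds $L'=H_1(TL')$ in $TL$, and hence in $D$. Dually, $H_0(TX^\vee)=TL$. This maps onto $X^\vee$, because $X^\vee$ has no nonzero integrable quotient. So $D$ maps onto $L'$. As $[D:L']=1$, the composite $L'\to D\to L'$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hw}]
Choose an open Weyl chamber $\mathcal D$ of $\g$ whose closure contains $\re\nu$. Choose a point $\zeta\in-\mathcal D$ that is special for $W$, meaning that every integral root is parallel to an integral root vanishing at $\zeta$. This is possible because the special points are invariant under a full lattice of translations. Let $w\in W_{\rm aff}$ carry $(1-\varepsilon)\zeta$ into the fundamental alcove for all small $\varepsilon>0$. The roots vanishing at $w\zeta$ are the roots of the Levi factor of a standard parabolic subalgebra $\fp$.

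Suppose that $\beta(\zeta)=0$ and that $w\beta$ is positive. Then $\beta(0)>0$ and the linear part of $\beta$ is positive on $\mathcal D$. So $\re\beta(\nu)>0$. Hence $w\nu$ is $\fp$-special, and $L(w\nu)$ is good by Lemma \ref{base}.

Suppose next that $\beta$ is positive and $w\beta$ is negative. Then $\beta(0)\ge0>\beta((1-\varepsilon)\zeta)$. So again the linear part is positive on $\mathcal D$, and $\re\beta(\nu)\ge0$.

Take a reduced expression $w=s_k\cdots s_1$, with simple roots $\beta_j$, and put $\nu_j=s_j\cdots s_1\nu$. The last remark, applied to the roots $s_1\cdots s_{j-1}\beta_j$, gives $\re\beta_j(\nu_j)\le0$. Applying Lemma \ref{step} $k$ times, we find that $L(\nu)$ is good.
\end{proof}

\section{Finiteness for arbitrary stable categories}

We use the following facts about the bimodules $\cL$ over $\g$; see \cite{BG} and \cite[Chapter 6]{J}. If $N$ is projective in $\cO$, then $\cL(N,-)$ is an exact functor from $\cO$ to bimodules of finite length. It commutes with tensoring by finite dimensional modules. If $N$ is a projective Verma module, this functor sends irreducible modules to irreducible bimodules or to zero, and $\cL(N,N)=U(\g)/\operatorname{Ann}N$. Finally, for Verma modules $N_1,N_2$, the composition factors of the principal series $\cL(N_1,N_2^\vee)$ do not change when one element of the Weyl group is applied to both parameters \cite{D}.

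Let $M\in\cC$ be irreducible. Choose a projective Verma module $M_0$ with the same infinitesimal character, and put
\[
\Psi(X)=\cL(M_0,X)\otimes_{U(\g)}M.
\]
This is a right exact functor with $\Psi(M_0)=M$. It maps $\cO$ to $\cC$, since its values are quotients of modules $E\otimes M$ with $E\in\Fin$. It commutes with direct sums. It takes a bounded $\gt$ module $X$ with eigenspaces in $\cO$ to a bounded $\gt$ module, and $\Psi(X)^\xi=\Psi(X^\xi)$.

\begin{lemma}\label{psi}
For every $L=L(\nu)$, the module $\Psi(L)$ has finite length.
\end{lemma}

\begin{proof}
By Lemma \ref{twist}, only finitely many irreducible modules $L'$ occur in the characters $w[L]$, with $w$ in the Weyl group of $\g$. Let $\Xi$ be the set of their lowest eigenvalues. We claim that, for every projective $N\in\cO$, the lowest eigenvalues of all subquotients of the $(\gt,\g)$-bimodule $\cL(N,L)$ lie in $\Xi$.

We may assume that $N$ is indecomposable. Let $N_1$ be the projective Verma module in its block, and write $[N]=\sum_wm_w\,w[N_1]$. The symmetry of principal series gives
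\[
[\cL(N,L)]=\sum_wm_w\,\cL(N_1,w^{-1}[L]),
\]
eigenspace by eigenspace, in the Grothendieck group of $\g$-bimodules. So $[\cL(N,L)]$ is an integer combination of the classes $[\cL(N_1,L')]$.

Above the lowest eigenvalue of $L'$, the action maps $\g\otimes L'^{\,\xi-1}\to L'^{\,\xi}$ are onto, and the maps $L'^{\,\xi}\to\g^*\otimes L'^{\,\xi-1}$ are injective. The functor $\cL(N_1,-)$ preserves both properties. So $\cL(N_1,L')$ is either zero or irreducible with the same lowest eigenvalue as $L'$. An irreducible bounded bimodule is determined by its lowest eigenspace. By induction on the eigenvalue, the class of $\cL(N,L)$ therefore determines its composition factors. This proves the claim.

Let $\xi\notin\Xi$, and choose a projective $N$ mapping onto $L^\xi$. The inclusion $\iota\colon L^\xi\to L$ is a $\g$-invariant element of $\cL(L^\xi,L)\subset\cL(N,L)$. So $U(\gt)\iota$ is a sub-bimodule. Its quotient by the submodule generated in eigenvalues below $\xi$ is zero, by the claim. Thus $\iota=u\iota$ for some
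\[
u\in\sum_{n>0}U(\gt)^{-n}\,U(\gt)^n,
\]
where superscripts denote the degree in $t$. This element acts as the identity on $L^\xi$, and hence on $\Psi(L)^\xi$. So no subquotient of $\Psi(L)$ has lowest eigenvalue $\xi$. Now \eqref{len} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) in cases (b) and (c)]
By Propositions \ref{cats} and \ref{prod}, it is enough to show that $U\boxtimes V$ has finite length. By right exactness we may take $U=\Ind(E)$ and $V=\Irr(M)$, with $E\in\Fin$ and $M\in\cC$ irreducible.

Take a minimal submodule $N\subset M_0$ for which $\Psi(N)\to\Psi(M_0)=M$ is nonzero, and let $M'$ be an irreducible quotient of $N$. Then $\Psi(M')$ maps onto $M$. Put $L=\Irr(M')$. The module $\Psi(L)$ is generated by its lowest eigenspace $\Psi(M')$, so it maps onto $V$. Hence $U\boxtimes V$ is a quotient of $U\boxtimes\Psi(L)$.

Since $U$ is a sum of finite dimensional $\g$ modules, we have $U\otimes\Psi(L)=\Psi(U\otimes L)$ as $\Gamma$ modules. Being right exact, $\Psi$ commutes with passage from $Z$ to $Z/\fn^NZ$. These identifications respect the operators $xt^n$ and $L_0$. Proposition \ref{prod}(1) therefore gives
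\[
U\boxtimes\Psi(L)\cong\Psi(U\boxtimes L).
\]
The module $U\boxtimes L$ has finite length by Theorem \ref{hw}. By Lemma \ref{psi} and right exactness, so does its image under $\Psi$.
\end{proof}

\end{document}
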